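# A short proof of Forester's theorems on the uniqueness of JSJ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forester proved that any two JSJ decompositions of a group are related by collapse and expansion moves, that a strongly slide-free one is unique, and that slide moves do not suffice in general. We give short proofs of all three statements, including the deformation and rigidity theorems for $G$-trees on which the first two rest. The deformation theorem is proved for arbitrary groups by minimizing a single integer.

## 1. Introduction

### Definitions and statements

A *$G$-tree* is a simplicial tree $T$ on which $G$ acts without inversions, considered up to $G$-isomorphism. We write $VT$ for its vertex set, $[x,y]$ for geodesics, and $G_x$, $G_e$ for stabilizers. The tree is *cocompact* if $T/G$ is finite, and *minimal* if it has no proper invariant subtree. A subgroup is *elliptic* if it fixes a vertex.

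We say that $S$ *dominates* $T$ if there is an equivariant map $VS\to VT$. Equivalently, every vertex stabilizer of $S$ is elliptic in $T$. So two trees have the same elliptic subgroups exactly when they dominate each other.

For an invariant set $F$ of edges, $T/F$ is the $G$-tree obtained by contracting the edges of $F$. Passing from $T$ to $T/Ge$ is a *collapse move* if the endpoints of $e$ lie in different orbits and one of them has stabilizer $G_e$. Such a move does not change the elliptic subgroups. Its inverse is an *expansion move*. We write $S\sim T$ if $S$ and $T$ are related by an *elementary deformation*, that is, a finite sequence of these moves.

A tree is *reduced* if it admits no collapse move. It is *strongly slide-free* if it is minimal and, for edges $e,e'$ at a vertex $v$, the inclusion $G_e\subseteq G_{e'}$ implies $e'\in G_v e$. As in [F2], JSJ and accessible decompositions are taken to be reduced.

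The two main results of [F2] are the following.

**Theorem 1.** *Let $G$ be finitely generated. Let $X$ and $Y$ be $G$-trees representing decompositions of the same one of these types: Rips–Sela JSJ, Dunwoody–Sageev JSJ, Fujiwara–Papasoglu JSJ, or accessible. Then $X\sim Y$. If $X$ is strongly slide-free, there is a unique $G$-isomorphism $X\to Y$.*

**Theorem 2.** *Some finitely presented one-ended group has two Rips–Sela JSJ decompositions that are not related by conjugation, conjugation of edge inclusions, and slide moves.*

The difficulty of Theorem 1 lies in two results that [F2] quotes from [F1]. We prove both from the definitions. In both, $G$ is an arbitrary group.

**Theorem A (deformation).** *If $X$ and $Y$ are cocompact $G$-trees with the same elliptic subgroups, then $X\sim Y$.*

**Theorem B (rigidity).** *If $X$ and $Y$ have the same elliptic subgroups, $X$ is strongly slide-free and $Y$ is reduced, then there is a unique $G$-isomorphism $X\to Y$.*

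### Earlier proofs, and what is new

All four theorems are due to Forester. The contribution here is in the proofs.

**Deformation.** Forester [F1] factors a map between the trees into folds, multi-folds and parabolic folds (folds at infinity), and shows that each is an elementary deformation. Guirardel and Levitt [GL1, Theorem 6.6] gave a second proof, for finitely generated $G$. It uses Skora's continuous folding path, a lemma confining that path to finitely many cells, and a comparison of two topologies on the deformation space. Their version also controls the intermediate edge groups, which Theorem A does not ask for.

Our main new idea is not to factor the map at all. We make $VY$ a retract of the vertex set of a tree $T\sim X$, and minimize the total length in $T$ of finitely many paths, one for each edge orbit of $Y$. At the minimum, $Y$ is a subtree of $T$, and the rest of $T$ is simply collapsed. The only operation needed to lower the length is the first half of a Stallings fold [St]. The proof uses no classification of folds, no ends, no topology and no finite generation. Retracts of vertex sets were studied for another purpose in [DD].

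**Rigidity.** The simplest self-contained proof I know is Guirardel's [G], which builds on [GHMR]. Levitt [L] extends the theorem, and Clay and Forester [CF] deduce it from their refinement of Theorem A.

We keep Guirardel's first lemma and the classical Nielsen cancellation argument. The new step uses the map back from $Y$ to $X$ to select, in the image of each edge $e$, an edge with the same stabilizer as $e$. This eliminates his lemma on three consecutive edges, with its use of hyperbolic elements, and his concluding analysis of point preimages.

**The counterexample.** We keep Forester's commensurability argument, but need none of his structure theory of generalized Baumslag–Solitar groups and their subgroups. Unfoldedness follows from a comparison of two stabilizers, in place of the study of complementary components in [F2] and [A].

We also observe that Theorem 2 already holds for one-edge decompositions of $BS(2,4)$, where there are no slides to analyze. The automorphism used is of a known kind [CL, C]. We then recover Forester's original examples as well.

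## 2. A lemma on collapses

This fact is well known (compare [GL1, §3]). We include the proof.

**Lemma 3.** *Suppose that $T/F$ dominates $T$.*

*(a) If $F$ consists of finitely many orbits, then $T\sim T/F$.*

*(b) If $T$ is reduced, then $F$ is empty.*

*Proof.* It suffices to show that contracting any one orbit $Ge\subseteq F$ is a collapse move. Then (b) is immediate and (a) follows by induction.

Let $C$ be a component of the forest formed by the edges of $Ge$, and let $H$ be its stabilizer. Then $H$ is elliptic in $T/F$, hence in $T$. Projecting a fixed vertex to $C$ gives a vertex $c\in C$ fixed by $H$. Choose an edge $cw$ of $C$.

Any element that takes a vertex of $C$ into $C$ lies in $H$, and so fixes $c$. Hence $w\notin Gc$ and $G_w=G_{cw}$. ∎

In particular, the lemma applies when $F$ is the set of edges outside an invariant subtree, since $T/F$ is then that subtree. So reduced trees are minimal, and a cocompact tree is related by $\sim$ to each of its invariant subtrees.

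## 3. Proof of Theorem A

A *marked tree* is a cocompact $G$-tree $T$ with an equivariant inclusion $VY\subseteq VT$ and an equivariant map $f\colon VT\to VY$ that is the identity on $VY$. Any two marked trees dominate each other, through $VY$. So by Lemma 3, if one marked tree is obtained from another by contracting edges, the two are related by $\sim$.

Give each edge $xx'$ of $T$ the *length* $d_Y(fx,fx')$. Choose one edge $yy'$ in each edge orbit of $Y$. The *cost* of $T$ is the sum of the lengths of the corresponding geodesics $[y,y']$ of $T$. It is a non-negative integer and does not depend on the choices.

There is a marked tree $T\sim X$. To build one, choose equivariant maps $f\colon VX\to VY$ and $g\colon VY\to VX$. Attach each $y\in VY$ to $X$ as a new leaf at $g(y)$, and set $f(y)=y$. The resulting tree contains $X$ as an invariant subtree.

Now choose a marked tree $T\sim X$ of least cost. Contracting the edges of length zero gives a marked tree of the same cost, so we may assume that all edges have positive length.

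**Claim.** *Vertices $y,y'$ that are adjacent in $Y$ are adjacent in $T$.*

The Claim says that $Y$ is an invariant subtree of $T$. Hence $Y\sim T\sim X$, which proves the theorem.

*Proof of the Claim.* Suppose that the geodesic from $y$ to $y'$ in $T$ has at least two edges. Replacing each of its edges $xx'$ by $[fx,fx']$ gives a path of length at least $2$ between adjacent vertices of $Y$. This path must backtrack. So the geodesic has consecutive vertices $u,v,w$ such that $[fv,fu]$ and $[fv,fw]$ contain the same neighbour $z_0$ of $fv$.

Build $T'$ from $T$ as follows. For each pair $p=(x,z)$ in the $G$-orbit of $p_0=(v,z_0)$:

- add a new vertex $p$, join it to $x$ by a new edge, and set $f(p)=z$;
- for every edge $xx'$ of $T$ with $z\in[fx,fx']$, move its end at $x$ to $p$.

Each end is moved at most once, because $[fx,fx']$ contains only one neighbour of $fx$. The new edges form disjoint stars, and contracting them gives back $T$. So $T'$ is a marked tree and $T'\sim T$.

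An edge $xx'$ of $T$ becomes a path of at most three edges from $x$ to $x'$ in $T'$. This path has the same length as $xx'$, since moving an end advances its image one step along $[fx,fx']$. The only possible exception is an edge of length $1$ with both ends moved. But then $(x,fx')$ and $(x',fx)$ would lie in one orbit, so $G$ would invert an edge of $Y$.

Thus no geodesic counted in the cost gets longer. The one from $y$ to $y'$ becomes a path containing the backtrack $p_0,v,p_0$, and removing this shortens it by $2$. So $T'$ costs less than $T$, a contradiction. ∎

## 4. Proof of Theorem B

Each vertex stabilizer $G_v$ of $X$ fixes only the vertex $v$. Otherwise $G_v=G_e$ for some edge $e$ at $v$. Every edge at $v$ then has stabilizer contained in $G_e$, so lies in $G_ve=\{e\}$. Thus $v$ is a leaf, contrary to minimality.

It follows that the identity is the only equivariant map $VX\to VX$. This proves uniqueness.

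For existence, choose equivariant maps $f\colon VX\to VY$ and $g\colon VY\to VX$. Then $gf=\mathrm{id}$. Also, $g$ does not identify the endpoints of any edge $\varepsilon$ of $Y$. If it did, $fg$ would show that $Y/G\varepsilon$ dominates $Y$, contrary to Lemma 3(b).

For an edge $e=uv$ of $X$, write $f(e)=[fu,fv]$. Since $g$ sends the ends of this path to $u$ and $v$, some edge $e^*$ of $f(e)$ has its endpoints sent by $g$ to opposite sides of $e$. The group $G_{e^*}$ fixes the geodesic between those two images, and $G_e$ fixes $f(e)$ pointwise. Hence
$$G_{e^*}=G_e .$$
We choose the edges $e^*$ equivariantly and call them *starred*.

**Claim.** *If $e'\neq e$, then $f(e')$ does not contain $e^*$.*

*Proof.* First let $e$ and $e'$ share a vertex $v$, and suppose that $f(e')$ contains $e^*$. Then $f(e)$ and $f(e')$ have a common initial segment at $fv$ that contains $e^*$. Let $w$ be the neighbour of $fv$ on this segment.

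Both $G_e$ and $G_{e'}$ fix $w$, hence $g(w)$, and $g(w)\neq g(fv)=v$. So both fix the first edge of $[v,g(w)]$. As $X$ is strongly slide-free, $e'=\gamma e$ for some $\gamma\in G_v$. This $\gamma$ fixes $fv$ and carries $f(e)$ to $f(e')$, so it fixes their common initial segment. Therefore $\gamma\in G_{e^*}=G_e$ and $e'=e$, a contradiction.

In general, take a geodesic $v_0,\dots,v_n$ in $X$, with $n\ge2$, whose edges are $e_1=e,\dots,e_n=e'$. By the first case, the overlap of $f(e_i)$ with $f(e_{i+1})$ contains neither $e_i^*$ nor $e_{i+1}^*$. So cancelling these overlaps in the path $f(e_1)\cdots f(e_k)$ leaves a piece of each $f(e_i)$ containing $e_i^*$, and these pieces form a path without backtracking.

Hence $e^*$ separates $fv_0$ from $fv_k$ for every $k\geq1$. It therefore does not separate $fv_{n-1}$ from $fv_n$. This proves the Claim. ∎

Let $F$ be the set of unstarred edges of $Y$. By the Claim, $f$ induces an equivariant map $X\to Y/F$ that sends each edge $e$ onto the single edge $e^*$, and this map is bijective on edges. Such a map of trees is an isomorphism. So $Y/F\cong X$ dominates $Y$, and $F$ is empty by Lemma 3(b). ∎

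## 5. Proof of Theorem 1

The trees are reduced, hence minimal, hence cocompact because $G$ is finitely generated. By Theorems A and B and symmetry, it suffices to check that every vertex stabilizer $H$ of $X$ is elliptic in $Y$. This comes from the basic properties of each type of decomposition.

**Rips–Sela.** We use the defining property (R1), recalled in Section 6. If $H$ is a CMQ subgroup, it is a vertex stabilizer of $Y$. Otherwise it is elliptic in every $G$-tree with infinite cyclic edge stabilizers, and so in $Y$.

**Dunwoody–Sageev.** Here we quote the same fact as [F2]: two such JSJ trees over the same class of groups admit equivariant maps in both directions ([DS, p. 43]; see also [GL2, §2.6]).

**Fujiwara–Papasoglu.** Consider the one-edge splittings over slender groups that are minimal in the sense of [FP] and elliptic–elliptic with respect to every such minimal splitting. By [FP, Theorem 5.13, (2) and (4a)], each edge of a JSJ decomposition gives a splitting of this kind, and each vertex group of a JSJ decomposition is elliptic in every splitting of this kind.

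So $H$ is elliptic in each of the finitely many trees $Y_i$ obtained from $Y$ by contracting all edge orbits but one. Distance in $Y$ is the sum of the distances in the $Y_i$. Hence $H$ has bounded orbits in $Y$ and fixes a vertex.

**Accessible.** By definition, edge groups are finite and vertex groups have at most one end. The group $H$ is finitely generated, because $G$ and the edge groups are. It does not split over a finite group [SW], so it is elliptic in $Y$. ∎

## 6. Proof of Theorem 2

### Recognizing JSJ decompositions

Call a $G$-tree *cyclic* if its edge stabilizers are infinite cyclic. A *splitting* is a minimal $G$-tree with one edge orbit. For an edge $e$ of $X$, let $X_e$ be obtained by contracting all edges outside $Ge$. A *fold* equivariantly identifies two edges at a common vertex. The tree $X$ is *unfolded* if no $X_e$ is obtained from a splitting by a non-trivial fold.

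A *Rips–Sela JSJ decomposition* of a finitely presented one-ended group is a reduced, unfolded, cyclic tree $X$ with the following properties ([RS, Theorem 7.1], as formulated in [F2]).

- **(R1)** Every canonical maximal quadratically hanging (CMQ) subgroup is a vertex stabilizer of $X$. Every quadratically hanging subgroup is conjugate into a CMQ subgroup. Every non-CMQ vertex stabilizer is elliptic in every cyclic tree.
- **(R2)** A cyclic splitting whose edge group is not elliptic in some other cyclic splitting is obtained by cutting the orbifold of a CMQ subgroup along a weakly essential curve.
- **(R3)** $X$ dominates all remaining cyclic splittings. Every cyclic tree is dominated by a tree obtained from $X$ by cutting CMQ orbifolds along a possibly empty family of such curves.

About quadratically hanging subgroups we need only part of their definition. Each is a vertex stabilizer in a minimal cyclic tree, and is the fundamental group of a compact 2-orbifold of negative Euler characteristic. In particular it is a non-elementary hyperbolic group.

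We use three standard facts.

1. An infinite finitely generated group that does not split over a finite group has one end (Stallings; see [SW]).
2. A *slender* group, meaning one whose subgroups are all finitely generated, fixes a point or preserves a line in any tree on which it acts [DS].
3. In a hyperbolic group, the commensurator of an infinite cyclic subgroup is virtually cyclic.

**Proposition 4.** *Let $X$ be a reduced cocompact $G$-tree, not a point or a line, whose vertex and edge stabilizers are infinite cyclic. Then $G$ is finitely presented and one-ended, and $X$ satisfies (R1)–(R3). If no vertex stabilizer fixes an edge, then $X$ is also unfolded, and so is a JSJ decomposition.*

*Proof.* The finite graph of groups gives a finite presentation. Let $a$ generate any vertex stabilizer. Adjacent vertex stabilizers are commensurable, so $G$ commensurates $\langle a\rangle$. Let $T$ be any $G$-tree with slender edge stabilizers. We claim:

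$(\ast)$ *The element $a$ is elliptic in $T$. If $T$ is minimal, every edge of $T$ is fixed by a non-trivial power of $a$.*

If $a$ were hyperbolic, all its conjugates would share its axis, so $G$ would act on a line with slender kernel. Then $G$ would be slender, and its minimal action on $X$ would contradict Fact 2. So $a$ fixes a vertex $x$. If $T$ is minimal, each edge lies on some geodesic $[\gamma x,\delta x]$, and a non-trivial power of $a$ fixes both ends of this geodesic. This proves $(\ast)$.

By $(\ast)$ and Fact 1, $G$ has one end. Also by $(\ast)$, $X$ dominates every cyclic tree, which gives (R3) and the last clause of (R1). The edge group of a cyclic splitting is commensurable with $\langle a\rangle$, so it is elliptic in every cyclic tree, and (R2) is vacuous. A quadratically hanging subgroup would equal $G$ or contain an edge stabilizer of a minimal cyclic tree. It would then contain and commensurate some $\langle a^k\rangle$ with $k\neq0$, contrary to Fact 3. So the rest of (R1) is vacuous.

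Now suppose that no vertex stabilizer of $X$ fixes an edge. Let $e=uv$, let $q\colon X\to X_e$ be the contraction, and let $p\colon S\to X_e$ be a fold with $S$ a splitting. Edge stabilizers of $S$ are subgroups of cyclic groups, so $(\ast)$ gives an equivariant map $h\colon VX\to VS$. Each vertex stabilizer of $X$ fixes no edge of $X_e$, hence only one vertex of it, so $ph=q$ on vertices.

Thus $p$ maps some edge $e'$ of $[hu,hv]$ to $e$. Since $G_e$ fixes $[hu,hv]$, we get $G_e\subseteq G_{e'}\subseteq G_e$. As $S$ has only one edge orbit, $p$ is injective on edges, and the fold is trivial. ∎

### The example

Conjugation and conjugation of edge inclusions do not change the $G$-tree of a decomposition. A slide moves an edge across an adjacent edge in a *different* orbit [F1, §3]. So it suffices to find two JSJ decompositions that have one edge orbit each and are not $G$-isomorphic.

Let
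$$G=\langle a,t\mid ta^2t^{-1}=a^4\rangle ,$$
and let $X$ be its Bass–Serre tree. The element $a$ fixes a unique vertex $v$, and $v$ is adjacent to $tv$.

Put $c=t^{-1}a^2t$. Then $c^2=a^2$, so $c$ commutes with $a^2$. Hence
$$\varphi(a)=cac^{-1},\qquad \varphi(t)=t$$
defines an endomorphism that fixes $a^2$, $t$ and $c$. It is an automorphism, with inverse $a\mapsto c^{-1}ac$, $t\mapsto t$. Let $Y$ be the tree $X$ with $\gamma\in G$ acting as $\varphi(\gamma)$. By Proposition 4, $G$ is one-ended and both trees are JSJ decompositions.

A $G$-isomorphism $X\to Y$ would send $v$ to $cv$, the only vertex fixed by $\varphi(a)$. It would therefore send $tv$ to $tcv$. But
$$c^{-1}tc=t^{-1}a^{-2}(ta^2t^{-1})t^2=t^{-1}a^2t^2 ,$$
and this word is reduced in the sense of Britton's lemma, because $a^2\notin\langle a^4\rangle$. So $d(cv,tcv)=3$, whereas $d(v,tv)=1$. This proves Theorem 2. ∎

### Forester's original examples

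The examples of [F2] have the further property that they stay inequivalent after twisting by any automorphism of $G$. They too follow from Proposition 4.

Let $m,n,r,s$ be non-zero integers with $m\nmid n$, $n\nmid m$ and $|r|,|s|\geq2$. Set
$$G=\langle b,t,x,y\mid tbt^{-1}=b^{mn},\ x^r=b^n,\ y^s=b^m\rangle .$$
Given the second relation, the first says that $b=t^{-1}x^{rm}t$. Eliminating $b$ and putting $z=tyt^{-1}$ gives
$$G=\langle x,t,z\mid tx^rt^{-1}=x^{rmn},\ z^s=x^{rm^2}\rangle .$$
This is a decomposition $X$ consisting of a loop with indices $r$ and $rmn$, and a pendant edge with index $rm^2$ at the loop and $s$ at its other end. The symmetry $(x,r,m)\leftrightarrow(y,s,n)$ gives a second decomposition $Y$. Both are JSJ decompositions by Proposition 4.

We compare them as Forester does, ignoring signs. An edge end of index $i$ can slide over an adjacent edge end of index $j$ only if $j\mid i$. Suppose the pendant index at the loop is $rm^2(mn)^k$ with $k\geq0$. It divides neither loop index, so the only slides take the pendant edge around the loop. These change $k$ by $\pm1$, and they cannot lower $k=0$ because $n\nmid m$.

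So after any sequence of slides from $X$, the ratio of this pendant index to the smaller loop index is a multiple of $m^2$. For $Y$ the ratio is $n^2$, which is not. The ratio is unaffected by automorphisms of $G$.
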